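\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Fix}[1]{\mathsf{Fix}(#1)}
\newcommand{\fr}[1]{\mathsf{Fr}(#1)}
\newcommand{\ind}{\mathsf i}
\newcommand{\ov}{\overline}
\newcommand{\emp}{\varnothing}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of Hirsch's fixed point theorem for local
nilpotent actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a continuous local action of a connected nilpotent Lie group
$G$ on a surface, which may be noncompact, nonorientable, or have
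boundary.

{\em Theorem (Hirsch):} Every block of fixed points of a one-parameter
subgroup that has nonzero index contains a fixed point of $G$.

We give a proof that uses no minimal sets, periodic orbits or
Poincar\'e--Bendixson theory. These are replaced by one compactness
argument in a finite collection of flow boxes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

{\em Notation:} A {\em surface} is a metrizable topological
$2$-manifold, possibly disconnected and possibly with boundary.
Throughout, $M$ is a surface with metric $d$, and $D(p,r)$ is the open
ball of radius $r$ about $p$. For $S\subset M$ we write $\ov S$ for
the closure and $\fr S$ for the frontier in $M$. The Lie algebra of
the connected Lie group $G$ is $\fg$, and the identity element is $e$.
No action is assumed to be differentiable.

\smallskip
A flow on a compact surface of nonzero Euler characteristic has a
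fixed point. Lima \cite{Lima} proved in 1964 that the same holds for
actions of $\RR^n$, and in 1986 Plante \cite{Plante} went beyond
abelian groups:

\begin{theorem*}[\sc Plante]
If $G$ is nilpotent, $M$ is compact and $\chi(M)\ne0$, then each
continuous action of $G$ on $M$ fixes a point.
\end{theorem*}

Hirsch \cite{Hirsch} localized this result. Suppose $G$ acts locally
on $M$ (Section \ref{sec:local}), so that each $X\in\fg$ defines a
local flow $\varphi^X$ with fixed point set $\Fix X$. An open set $U$
is {\em isolating} for $X$ if $\ov U$ is compact and
$\Fix X\cap\fr U=\emp$. The compact set $K=\Fix X\cap U$ is then an
{\em $X$-block}. It is {\em essential} if the fixed-point index
$\ind(X,U)$ of $\varphi^X_t|U$, for small $t>0$, is nonzero (Section
\ref{sec:index}).

\begin{theorem}[\sc Hirsch]\label{th:main}
Let a connected nilpotent Lie group $G$ act locally on a surface $M$,
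and let $X\in\fg$. Then every essential $X$-block meets $\Fix G$.
\end{theorem}

Plante's theorem is the case $U=M$, where the index is $\chi(M)$. The
purpose of this note is to give a simpler proof of Theorem
\ref{th:main}, in the same generality.

\subsection*{Discussion}

Hirsch's proof, like those of Lima and Plante, is an induction on
$\dim G$ through ideals of codimension one. Its hard part is a
description of the minimal sets in a compact surface, adapted from
Plante \cite[Section 4]{Hirsch}:
\begin{itemize}
\item the genus bounds the number of exceptional minimal sets;
\item the minimal sets have compact union, and so do the nonisolated
circle orbits;
\item invariant annuli and M\"obius bands can be chosen to contain all
but finitely many minimal sets.
\end{itemize}
For these facts the reader is referred to modifications of Plante's
arguments. The theorem is then proved first when there are finitely
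many minimal sets, and the general case is reduced to that one by
removing the annuli and bands.

We use none of this description and make no division into cases. If
the theorem failed, the fixed point sets of a pencil of ideals would
form an infinite family of disjoint compact invariant sets $K_s$, on
which one flow of the action has no fixed point. Cover their union by
finitely many thin flow boxes, and in each box mark the highest and
the lowest flow line belonging to the union. Only finitely many $K_s$
receive a mark. The marked sets cut out an invariant compact surface
around any unmarked $K_s$ (Proposition \ref{th:key}). This surface has
index zero, and removing it contradicts the induction hypothesis. The
construction never follows a trajectory beyond a single box.

Apart from elementary Lie theory and point-set topology, we quote only
invariance of domain and the basic properties of Dold's index. The
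following ideas are borrowed.

\smallskip
$\bullet$ The induction, the perturbation of $X$, and the removal of
an invariant surface of index zero follow Hirsch \cite{Hirsch}, who
builds on \cite{Lima,Plante}. The preliminaries up to Lemma
\ref{th:nil} are versions of his, and are proved here in full.

\smallskip
$\bullet$ The disjoint zero sets of a pencil $X+sY$ are a standard
tool for commuting vector fields; see Bonatti \cite{Bonatti92} and
Bonatti and Santiago \cite{BS}.

\smallskip
$\bullet$ Flow boxes for continuous flows on surfaces are due to
Whitney \cite{Whitney} and H\'ajek \cite{Hajek}. We include a proof,
based on Whitney's integral, that covers local flows and boundary
points (Lemma \ref{th:box}).

\smallskip
What we believe to be new is the marking argument of Proposition
\ref{th:key}, and its use in place of the theory of minimal sets.

Other proofs are known in differentiable special cases. Turiel
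\cite{Turiel89} gave an elementary proof of Lima's theorem for
$C^\infty$ actions on closed surfaces; see the introduction of
\cite{Turiel16} for the $C^\infty$ case of Plante's theorem. For two
commuting smooth vector fields, Theorem \ref{th:main} goes back to
Bonatti \cite{Bonatti90}, as explained in \cite{BS}. Hirsch and Turiel
\cite{HT} treat essential blocks of a $C^\infty$ vector field that is
nowhere flat. These results do not cover continuous actions.

\paragraph{Higher dimensions.} The dimension of $M$ matters only in
Lemma \ref{th:box} and Proposition \ref{th:key}, where the flow lines
in a box are linearly ordered. Our argument says nothing about the
questions on higher-dimensional manifolds raised in \cite{Hirsch}.

\section{Local actions}\label{sec:local}

\begin{definition}
A {\em local action} of $G$ on $M$ is a continuous map
$(g,p)\mapsto gp$ into $M$, defined on an open neighborhood of
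$\{e\}\times M$ in $G\times M$, such that $ep=p$, and $g(hp)=(gh)p$
whenever both sides are defined. A {\em local flow} is the case
$G=\RR$.
\end{definition}

The local actions of \cite{Hirsch} have these properties. We fix a
local action from now on. It restricts to a local action of each
connected Lie subgroup, and each $X\in\fg$ gives the local flow
$\varphi^X_t(p):=\exp(tX)p$.

Since only elements near $e$ need act at $p$, we define $\Fix G$ to be
the set of $p$ such that $gp=p$ for all $g$ near $e$. For such $p$ the
map $g\mapsto gp$ is locally constant, because $(gh)p=g(hp)=gp$ for
$h$ near $e$. So $gp=p$ on the whole component of $e$ in the domain of
this map, and for global actions the notion is the usual one. The same
definition applies to local flows. We put
\[
\Fix X:=\Fix{\varphi^X},\qquad
\Fix\fh:=\bigcap_{X\in\fh}\Fix X\quad(\fh\subset\fg).
\]

\begin{proposition}\label{th:fix}
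\begin{description}
\item[(a)] $\Fix\fg=\Fix G$.
\item[(b)] Suppose $X_n\to X$, $p_n\to p$, $0<t_n\to0$ and
$\exp(t_nX_n)p_n=p_n$. Then $p\in\Fix X$. In particular, the set
$\{(X,p): p\in\Fix X\}$ is closed in $\fg\times M$.
\item[(c)] If a compact set $C$ misses $\Fix X$, there are $\tau>0$
and a convex neighborhood $\mathcal N$ of $X$ such that $\varphi^Z_t$
is defined and has no fixed point on $C$, for all $Z\in\mathcal N$ and
$0<t\le\tau$.
\end{description}
\end{proposition}

\begin{proof}
(a) Let $p\in\Fix\fg$, and take a ball about $0$ in $\fg$ on which
$\exp(Z)p$ is defined. For $Z$ in this ball, $t\mapsto\exp(tZ)p$ is
locally constant on $[0,1]$, so $\exp(Z)p=p$. Hence $p\in\Fix G$. The
converse is clear.

(b) Choose $\delta>0$ so that $\exp(tX)p$ and, for large $n$,
$\exp(tX_n)p_n$ are defined for $|t|<\delta$. By the group law
$\exp(kt_nX_n)p_n=p_n$ for all integers $k$ with $|kt_n|<\delta$.
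Given $|t|<\delta$, choose integers $k_n$ with $k_nt_n\to t$ and pass
to the limit.

(c) This follows from (b) and compactness of $C$.
\end{proof}

The {\em trajectory} of $p$ under a local flow $\psi$ is the image of
$t\mapsto\psi_t(p)$ on the largest interval about $0$ where this map
is defined. A set is {\em $\psi$-invariant} if it contains every
trajectory that meets it, and {\em invariant} if it is
$\varphi^X$-invariant for all $X\in\fg$. Unions and complements of
invariant sets are invariant. Since trajectories are connected,
\begin{equation}\label{eq:inv}
S\text{ invariant},\quad O\text{ open},\quad S\cap\fr O=\emp
\quad\Longrightarrow\quad S\cap O\text{ invariant}.
\end{equation}

\section{The fixed-point index}\label{sec:index}

Let $V$ be an open subset of a space $Q$, and suppose $V$ is a
Euclidean neighborhood retract. Second countable surfaces, with or
without boundary, are such retracts. Dold \cite[VII.5]{Dold} assigns
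an integer $I(f)$ to each continuous map $f\colon V\to Q$ whose fixed
point set $\Fix f$ is compact. It satisfies:
\begin{description}
\item[(D1)] $I(f)=I(f\colon V_0\to Q_0)$ if $V_0\subset V$ and
$Q_0\subset Q$ are open, $\Fix f\subset V_0$, and
$V_0\cup f(V_0)\subset Q_0$.
\item[(D2)] $I(f)=0$ if $\Fix f=\emp$.
\item[(D3)] $I(f)=I(f|V_1)+I(f|V_2)$ if $V$ is the disjoint union of
open sets $V_1$, $V_2$.
\item[(D4)] $I(f_0)=I(f_1)$ for every homotopy $f_u\colon V\to Q$ with
$\bigcup_u\Fix{f_u}$ compact.
\end{description}

\subsection*{The index for local flows}

Let $U$ be isolating for $X$. Apply Proposition \ref{th:fix}(c) to
$C=\fr U$, taking $\mathcal N$ and $\tau$ so small that all the maps
are defined on $\ov U$. By (D4), the integer $I(\varphi^Z_t|U)$ is the
same for all $(Z,t)\in\mathcal N\times(0,\tau]$. We denote it by
$\ind(X,U)$.

\begin{proposition}\label{th:index}
Let $U$ be isolating for $X$.
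\begin{description}
\item[(a)] For all $Z$ near $X$, the set $U$ is isolating for $Z$ and
$\ind(Z,U)=\ind(X,U)$.
\item[(b)] If disjoint open sets $U_1,U_2\subset U$ cover
$\Fix X\cap U$, then they are isolating for $X$ and
$\ind(X,U)=\ind(X,U_1)+\ind(X,U_2)$. In particular $\ind(X,U)=0$ if
$\Fix X\cap U=\emp$.
\item[(c)] If $U$ is invariant, and $\ov U$ is a surface that misses
$\Fix Y$ for some $Y\in\fg$, then $\ind(X,U)=0$.
\end{description}
\end{proposition}

\begin{proof}
Part (a) has just been shown.

(b) The compact set $\ov U\setminus(U_1\cup U_2)$ contains $\fr{U_1}$
and $\fr{U_2}$, and misses $\Fix X$. Apply Proposition \ref{th:fix}(c)
to it and use (D1)--(D3).

(c) Fix a small $t>0$. The maps $\varphi_t^{(1-u)X+uY}$, $0\le u\le1$,
are defined on $\ov U$ and send $U$ into $U$. So they give a homotopy
$f_u\colon\ov U\to\ov U$ of self-maps of a compact surface. By
Proposition \ref{th:fix}(c), $\Fix{f_0}\subset U$ and
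$\Fix{f_1}=\emp$. Now (D1), (D4) and (D2) yield
\[
\ind(X,U)=I(f_0\colon U\to U)=I(f_0)=I(f_1)=0.\qedhere
\]
\end{proof}

\section{Stabilizers, ideals and invariant sets}\label{sec:ideals}

The {\em stabilizer} of $p\in M$ is $\fg_p:=\{X\in\fg: p\in\Fix X\}$.

\begin{lemma}\label{th:stab}
Each $\fg_p$ is a linear subspace. If $\fh\subset\fg$ is an ideal,
then $\Fix\fh$ is closed and invariant.
\end{lemma}

\begin{proof}
Clearly $\fg_p$ is closed under scalar multiplication. Let
$X,Y\in\fg_p$. For small $t>0$ the element $\exp(tX)\exp(tY)$ fixes
$p$, and it equals $\exp(tZ_t)$ with $Z_t\to X+Y$ as $t\to0$. By
Proposition \ref{th:fix}(b), $X+Y\in\fg_p$.

The set $\Fix\fh$ is closed by the same proposition. Suppose
$p\in\Fix\fh$ and $gp$ is defined. If $Z\in\fh$, then
$Z':=\mathrm{Ad}(g^{-1})Z\in\fh$, so for small $t$
\[
\exp(tZ)(gp)=\big(g\exp(tZ')\big)p=gp.
\]
Thus $gp\in\Fix\fh$. The set of times at which a trajectory lies in
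$\Fix\fh$ is therefore open as well as closed.
\end{proof}

\begin{lemma}\label{th:nil}
If $\fg$ is nilpotent and $\dim\fg\ge2$, then $\fg':=[\fg,\fg]$ has
codimension at least $2$.
\end{lemma}

\begin{proof}
If $\fg=\RR Z+\fg'$, then $\fg'=[\fg,\fg']$. Nilpotency forces
$\fg'=0$, so $\dim\fg\le1$.
\end{proof}

\subsection*{Flow boxes}

In the rest of this section $\psi$ is any local flow on $M$. A {\em
box} is a set $B\subset M$, identified with $[0,1]\times[0,1]$ by a
homeomorphism, such that each {\em plaque} $[0,1]\times\{y\}$ lies in
a trajectory. A $\psi$-invariant set meets a box in a union of
plaques.

\begin{lemma}[\sc Whitney, H\'ajek]\label{th:box}
Every point $p\notin\Fix\psi$ has a neighborhood that is a box.
\end{lemma}

\begin{proof}
Choose a small $\tau>0$ with $\psi_\tau(p)\ne p$, and for $x$ near $p$
put $\theta(x):=\int_0^\tau d(p,\psi_u x)\,du$. For $(t,x)$ near
$(0,p)$ we have
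\[
\frac{\partial}{\partial t}\,\theta(\psi_tx)
=d(p,\psi_{t+\tau}x)-d(p,\psi_tx)>0.
\]
So there are a small $\delta>0$ and an open neighborhood $N$ of $p$
such that, for $x\in N$, the function $t\mapsto\theta(\psi_tx)$
increases strictly on $[-2\delta,2\delta]$ and takes the value
$\theta(p)$ at a time $\sigma(x)\in(-\delta,\delta)$. Monotonicity
makes $\sigma$ continuous.

Let $\Sigma:=\{x\in N:\theta(x)=\theta(p)\}$. The map
$\beta(t,x):=\psi_tx$ is injective on $[-\delta,\delta]\times\Sigma$,
because $\psi_tx=\psi_{t'}x'$ gives
$\theta(\psi_{t-t'}x)=\theta(x)$ and hence $t=t'$. The map
$\rho(x):=\psi_{\sigma(x)}x$ retracts the open set $\rho^{-1}(N)$ onto
$\Sigma$, so $\Sigma$ is locally path connected. If $T$ is a
neighborhood of $p$ in $\Sigma$, then
$\beta([-\delta,\delta]\times T)$ contains $\rho^{-1}(T)$ and is a
neighborhood of $p$ in $M$. It remains to find such a $T$ that is an
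arc.

For an arc $A\subset\Sigma$, let $A^\circ$ be $A$ without its
endpoints. By invariance of domain,
$\beta((-\delta,\delta)\times A^\circ)$ is open in $M$. Its
intersection with $\Sigma$ is $A^\circ$, so $A^\circ$ is open in
$\Sigma$.

The point $p$ is not isolated in $\Sigma$, since the arc
$\beta([-\delta,\delta]\times\{p\})$ is not a neighborhood of $p$ in
$M$. Hence some arc $A\subset\Sigma$ runs from $p$ to another point
$q$. If $A$ is a neighborhood of $p$ in $\Sigma$, take $T=A$.
Otherwise some arc $A'\subset\Sigma\setminus\{q\}$ runs from a point
outside $A$ to $p$. Its first point on $A$ cannot lie in the open set
$A^\circ$, so it is $p$. Then $T=A\cup A'$ is an arc with
$p\in T^\circ$.
\end{proof}

\subsection*{Invariant neighborhoods}

The next result is the main step.

\begin{proposition}\label{th:key}
Let $\{K_s\}_{s\in J}$ be pairwise disjoint compact $\psi$-invariant
sets whose union $F$ is compact and misses $\Fix\psi$. Let $V$ be an
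open neighborhood of $F$. Then there is a finite set $J_0\subset J$
with the following property. If $E:=\bigcup_{r\in J_0}K_r$ and
$s\in J\setminus J_0$, there is an open set $W$ such that
\[
K_s\subset W\subset M\setminus E,\qquad \fr W\subset E,\qquad
\ov W\text{ is a compact surface in }V.
\]
\end{proposition}

\begin{proof}
Cover $F$ by the interiors, relative to $M$, of boxes $B_1,\dots,B_m$.
Choose $\eps>0$ so that each ball $D(p,3\eps)$ with $p\in F$ lies in
$V$ and in some $B_i$. Cut each box into finitely many {\em bands}
$[0,1]\times[c,c']$, so thin that their vertical segments have
diameter less than $\eps$ in $M$.

In each band that meets the compact set $F$, {\em mark} the highest
and the lowest plaque contained in $F$. Each marked plaque lies in a
single $K_r$. Let $J_0$ be the finite set of these $r$.

Fix $s\notin J_0$. Let $S_i$ be the union of the components of
$B_i\setminus E$ that meet $K_s$. A plaque in $K_s$ is unmarked, so it
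lies strictly between the two marked plaques of a band. Each component
of $S_i$ is therefore a strip $[0,1]\times(a,b)$ inside one band, with
its two horizontal edges in $E$. There are finitely many strips,
because they are disjoint and open in $B_i$, they cover the compact
set $K_s\cap B_i$, and each meets it. Hence
\begin{equation}\label{eq:strips}
\begin{gathered}
S_i\text{ is open in }B_i,\qquad \ov{S_i}\setminus S_i\subset E,\\
\ov{S_i}\text{ is a finite disjoint union of closed rectangles.}
\end{gathered}
\end{equation}

Put $W:=S_1\cup\dots\cup S_m$. Then $K_s\subset W\subset M\setminus E$
and $\ov W$ is compact. Every $q\in W$ is joined to $K_s$ by a
vertical segment $\gamma_q$ of some strip, and $\gamma_q$ misses $E$
and has diameter less than $\eps$. So the balls $D(p,2\eps)$ with
$p\in K_s$ cover $\ov W$. In particular $\ov W\subset V$.

Let $D=D(p,2\eps)$ be one of these balls, and choose $i$ with
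$D(p,3\eps)\subset B_i$. If $q\in W\cap D$, then $\gamma_q$ is a
connected subset of $B_i\setminus E$ that meets $K_s$, so $q\in S_i$.
Thus
\[
W\cap D=S_i\cap D,\qquad\text{and therefore}\qquad
\ov W\cap D=\ov{S_i}\cap D.
\]
Since $D$ is open in $M$ and contained in $B_i$, it follows from
(\ref{eq:strips}) that $W\cap D$ is open, that
$(\ov W\setminus W)\cap D\subset E$, and that $\ov W\cap D$ is a
surface. As the balls $D$ cover $\ov W$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We have $\Fix G=\Fix\fg\subset\Fix X$. So it is enough to show that,
when $G$ is nilpotent and $U$ is isolating for some $X\in\fg$,
\begin{equation}\label{eq:goal}
\ind(X,U)\ne0\quad\Longrightarrow\quad\Fix\fg\cap U\ne\emp.
\end{equation}
By Proposition \ref{th:index}(a) we may replace $X$ by any nearby
element. If $\dim\fg\le1$ we can thus assume that $X$ spans $\fg$, and
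(\ref{eq:goal}) follows from Proposition \ref{th:index}(b). Let
$\dim\fg\ge2$, and assume (\ref{eq:goal}) for nilpotent groups of
smaller dimension. Suppose, for a contradiction, that
$\ind(X,U)\ne0$ and $\Fix\fg\cap U=\emp$.

By Lemma \ref{th:nil} there is a subspace $\fn\supset[\fg,\fg]$ of
codimension $2$. Perturb $X$ so that $X\notin\fn$, and choose $Y$ with
$\fg=\fn\oplus\RR X\oplus\RR Y$. Define
\[
X_s:=X+sY,\qquad \fh_s:=\fn\oplus\RR X_s,\qquad
K_s:=\Fix{\fh_s}\cap U.
\]
Here $s$ ranges over an interval $J=[0,\delta]$, with $\delta>0$ so
small that $U$ is isolating for every $X_s$ and $\ind(X_s,U)\ne0$.

Each $\fh_s$ contains $[\fg,\fg]$, so it is an ideal. Since
$\Fix{\fh_s}$ misses $\fr U$, Lemma \ref{th:stab} and (\ref{eq:inv})
show that $K_s$ is compact and invariant. The union
$F:=\bigcup_{s\in J}K_s$ is the projection to $M$ of
\[
\{(s,p)\in J\times\ov U: p\in\Fix\fn\cap\Fix{X_s}\},
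\]
so it is compact by Proposition \ref{th:fix}(b). For $p\in K_r$, the
stabilizer $\fg_p$ is a proper subspace containing the hyperplane
$\fh_r$. Hence
\begin{equation}\label{eq:stab}
p\in K_r\quad\Longrightarrow\quad\fg_p=\fh_r.
\end{equation}
Now $\fh_r$ contains neither $Y$ nor any $X_s$ with $s\ne r$. So the
sets $K_r$ are pairwise disjoint, and $F$ misses $\Fix Y$.

Apply Proposition \ref{th:key} with $\psi=\varphi^Y$ and
$V=U\setminus\Fix Y$. Choose $s\in J\setminus J_0$, and let $E$ and
$W$ be the resulting sets. By (\ref{eq:stab}), $\Fix{X_s}$ misses $E$,
and hence misses $\fr W$. By Proposition \ref{th:index}(b), the sets
$W$ and $U\setminus\ov W$ are isolating for $X_s$, and
\[
0\ne\ind(X_s,U)=\ind(X_s,W)+\ind(X_s,U\setminus\ov W).
\]
We show that both terms on the right vanish.

The set $W$ is invariant, by (\ref{eq:inv}) with $S=M\setminus E$ and
$O=W$. Its closure is a compact surface that misses $\Fix Y$. So
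$\ind(X_s,W)=0$ by Proposition \ref{th:index}(c).

The set $U\setminus\ov W$ misses $\Fix{\fh_s}$, because
$K_s\subset W$. So $\ind(X_s,U\setminus\ov W)=0$ by the induction
hypothesis, applied to the connected Lie subgroup with Lie algebra
$\fh_s$.

This contradiction proves (\ref{eq:goal}), and with it Theorem
\ref{th:main}. \qed

\end{document}
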